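\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newtheorem{Theo}{{\sc Theorem}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{defn}[theo]{{\sc Definition}}

\title[Gaussian decay and analyticity]{Gaussian decay of Bergman kernels characterizes real analytic K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth, positively curved metric on a line bundle over a compact complex manifold is real analytic near a point if and only if its Bergman kernels satisfy there a Gaussian upper bound with a nearly optimal constant. No symmetry is assumed. This is a form of a conjecture of Zelditch, which Christ had proved for translation invariant weights. More generally, the range of distances on which the Gaussian bound holds determines the Gevrey class of the metric exactly. It follows that the exponential decay of partial Bergman kernels, found by Zelditch--Zhou in the presence of a circle action, holds around every center precisely when the metric is analytic.
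\end{abstract}

\maketitle

The subject of this article is an inverse problem for the Bergman kernels $\Pi_k(x,y)$ of a positive Hermitian line bundle $(L,h)\to M$ over a compact complex manifold of dimension $m$. What does the size of $\Pi_k$ away from the diagonal say about the regularity of $h$?

In the Bargmann--Fock model one has $|\Pi_k(x,y)|=k^me^{-k|x-y|^2/2}$. Every $C^\infty$ metric obeys this law asymptotically at distances $O(\sqrt{\log k/k})$. A real analytic metric obeys it at all small distances, with Calabi's diastasis in place of $|x-y|^2$ \cite{RSV,De}. For smooth metrics, on the other hand, the decay at a fixed distance can be far slower than exponential \cite{Ch1,Ch2}. Zelditch conjectured that exponential decay occurs only for analytic metrics. Christ \cite{Ch3}, who records the conjecture, proved it for weights on $\C^m$ that depend only on $\mathrm{Re}\,z$.

The same question arises for partial Bergman kernels. Zelditch--Zhou \cite{ZZ} found the exact exponential rate at which they decay in the forbidden region, for $C^\infty$ metrics invariant under a circle action. The action takes the place of analytic continuation in their proof. One would like to know when such estimates survive without it.

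We show that in both problems an upper bound with nearly the model rate is \emph{equivalent} to analyticity.

\subsection{Set-up}
Throughout, $h$ is $C^\infty$ with positive curvature. In a local holomorphic frame we write $\|e_L\|_h^2=e^{-\varphi}$. The distance $d$ is that of the K\"ahler metric $\sum\varphi_{i\bar j}dz_id\bar z_j$, and the volume form is
\[ dV=dV_\varphi=\pi^{-m}\det(\varphi_{i\bar j})\,dz=c_1(L,h)^m/m!, \]
where $dz$ is Lebesgue measure. We denote by $|\Pi_k(x,y)|$ the pointwise norm of the kernel of the orthogonal projection onto $H^0(M,L^k)$, and by $\Pi_k(x)$ its value on the diagonal. For each fixed $A$, uniformly as $k\to\infty$,
\begin{equation}\label{smooth}
|\Pi_k(x,y)|=(1+o(1))\,k^me^{-kd(x,y)^2/2}\qquad\text{when }\ k\,d(x,y)^2\le A\log k;
\end{equation}
see \cite{SZ} and \cite[\S2]{SZZ}. By the Cauchy--Schwarz inequality, $|\Pi_k(x,y)|\le Ck^m$ everywhere.

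\subsection{Gaussian decay and regularity of the metric}

\begin{Theo}\label{MAIN}
There is a constant $\gamma_m<1$, depending only on the dimension, such that for every $(L,h)\to M$ and every $p\in M$ the following are equivalent.
\begin{enumerate}
\item[(i)] The metric $h$ is real analytic near $p$.
\item[(ii)] For every $\gamma<1$ there are a neighborhood $U$ of $p$ and a constant $C$ such that
\[ |\Pi_k(x,y)|\le Ck^me^{-\gamma k\,d(x,y)^2/2}\qquad(x,y\in U,\ k\ge1). \]
\item[(iii)] For some $\gamma>\gamma_m$ there are a neighborhood $U$ of $p$ and a constant $C$ such that
\[ |\Pi_k(x,y)|\le Ck^Ce^{-\gamma k\,d(x,y)^2/2}\qquad(x,y\in U,\ k\ge1). \]
\end{enumerate}
\end{Theo}

The new implication is (iii)$\Rightarrow$(i). Its hypothesis is only an upper bound, and says nothing about the phase or the zeros of $\Pi_k$. Combined with \cite{RSV,De}, the theorem shows that this upper bound forces a Gaussian lower bound, and a complete asymptotic expansion, on a fixed neighborhood of $(p,p)$.

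Between the range \eqref{smooth} and the fixed range of Theorem \ref{MAIN} there is an exact dictionary. Recall that $h$ is of Gevrey class $G^a$ if locally $|\partial^\alpha\varphi|\le C^{|\alpha|+1}|\alpha|!^{\,a}$.

\begin{Theo}\label{GEV}
Let $a>1$. Theorem \ref{MAIN} remains true, with the same $\gamma_m$, if ``real analytic'' is replaced by ``of class $G^a$'' in {\rm (i)}, and the bounds in {\rm (ii)} and {\rm (iii)} are required only when
\[ d(x,y)\le c\,k^{-\frac{a-1}{2a-1}} \]
for some $c>0$.
\end{Theo}

Both results follow from Theorem \ref{EPS}, which allows an arbitrary range of distances.

\subsection{Partial Bergman kernels}
For $y\in M$ and $t\ge0$, consider the sections of $L^k$ vanishing at $y$ to order greater than $tk$. Let $\Pi_k^{y,t}(z)$ be the density of states of their orthogonal complement. If $y$ is a fixed point of a holomorphic Hamiltonian circle action whose weights at $y$ all equal one, this is the partial Bergman density of \cite{ZZ} for the interval $[0,t]$. In the Bargmann--Fock model the forbidden region is $r:=|z-y|^2>t$, and the rate of decay there is
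\[ \beta(r,t)=r-t-t\log(r/t),\qquad \beta(r,0)=r. \]

\begin{Theo}\label{PBK}
If $h$ is real analytic near $p$, then for every $\delta>0$ there are a neighborhood $U$ of $p$ and a constant $C$ such that
\begin{equation}\label{pbk}
\Pi_k^{y,t}(z)\le Ck^me^{-k\beta(r,t)+\delta kr}\qquad\big(y,z\in U,\ \ 0\le t\le r=d(y,z)^2,\ \ k\ge 1\big).
\end{equation}
Conversely, if \eqref{pbk} holds for one $\delta<1-\gamma_m$, then $h$ is real analytic near $p$.
\end{Theo}

\subsection{The method, earlier work and open questions}
If $\Pi_k$ had no zeros on a fixed neighborhood of the diagonal, a normal families argument applied to $k^{-1}\log\Pi_k$ would continue $\varphi$ holomorphically. The difficulty is that an upper bound does not exclude zeros. In Christ's setting the Fourier transform diagonalizes the problem, and no such reduction is available in general. We use instead many values of $k$ at once.

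Say that $\varphi$ is analytic with radius $\rho$ and accuracy $\mu$ if, rescaled to a ball of radius $\rho$, it lies within $e^{-\mu}$ of a bounded holomorphic function. We prove two statements under the Gaussian bound.

The first multiplies the accuracy by a fixed factor, at the cost of shrinking the radius. To first order, the error in the approximation enters the Bergman density through its Berezin transform. The Gaussian bound says that this transform is much smoother than such transforms usually are. Extrapolating in $1/k$ transfers the smoothness to the error itself.

The second restores the radius. On the diagonal, the holomorphic part of $k^{-m}\Pi_k$ is very nearly $e^{k\varphi}(1+b_1k^{-1}+\cdots)$. Hence $\varphi$ is the value of $t$ for which the coefficient of $k^1$ in the Laurent series of $e^{k(\varphi-t)}(1+b_1k^{-1}+\cdots)$ vanishes. This coefficient is \emph{linear} in the kernels, so it continues off the diagonal whether or not they have zeros. The model for this step is Hartogs' theorem on singular sets which are graphs, applied to the Szeg\H{o} kernel.

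Several ingredients are borrowed. The implication (i)$\Rightarrow$(ii) is contained in \cite{RSV,De} for analytic metrics, and Hezari--Xu \cite{HX1} derive off-diagonal upper bounds from Gevrey regularity. We need the analytic parametrix with constants uniform in the potential, so we derive it in \S\ref{PARAM} from the formal construction of \cite{BBS}. The coefficient estimate there follows Charles \cite{Cha}; see also \cite{HX2}. Iteration with analytic approximations and quadratic errors goes back to Moser, and the telescoping arguments to Bernstein. For other consequences of symmetry see \cite{RS,Z}.

Theorem \ref{MAIN} assumes more than Zelditch's conjecture does. The conjecture asks only for some exponential rate at each fixed distance, even along a subsequence of powers. A condition on the rate is unavoidable in Theorem \ref{MAIN}: by \S\ref{EX}, one cannot take $\gamma_m=0$. We do not know the best $\gamma_m$. A perturbation of $h$ at the midpoint of $x$ and $y$ changes $\Pi_k(x,y)$ by about $e^{-kd^2/4}$, which suggests the value $1/2$. We also do not know whether a sparse sequence of powers, or a prefactor $e^{o(k)}$, would suffice in (iii).

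\section{Rescaled potentials and analytic approximation}

\subsection{Two elementary lemmas}
We complexify $\C^m=\R^{2m}$ as the space of pairs $X=(z,w)\in\C^m\times\C^m$, with norm $|X|^2=(|z|^2+|w|^2)/2$. A point $x\in\C^m$ is identified with the \emph{real point} $(x,\bar x)$. Real and complex balls are written $B(x,r)$ and $\BB(x,r)$, or $B_r$ and $\BB_r$ if $x=0$. Note that $B(x,r)\times B(\bar x,r)\subset\BB(x,r)$, and that $|z-\bar w|<2r$ on $\BB(x,r)$.

\begin{lem}\label{TWO}
Let $F$ be holomorphic on $\BB(x,r)$, with $|F|\le A$ there and $|F|\le A_0\le A$ on $B(x,r)$. If $0<\sigma\le1/4$, then $|F|\le A_0(A/A_0)^{2\sigma}$ on $\BB(x,\sigma r)$.
\end{lem}

\begin{proof}
Write a point of the smaller ball as $X_1+i\tau X_2$, with $X_1,X_2$ real, $|X_2|=1$ and $0\le\tau<\sigma r$. Apply the two constants theorem to $\lambda\mapsto F(X_1+\lambda X_2)$ on the upper half of the disc of radius $(1-\sigma)r$. The harmonic measure of the semicircle at $i\tau$ is at most $\frac4\pi\arctan\frac{\sigma}{1-\sigma}\le2\sigma$.
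\end{proof}

\begin{lem}\label{LAG}
Let $t_1<\dots<t_n$ lie in $[1,2]$, with gaps at least $1/(2n)$. Let $\mathcal I$ be a set of $n$ consecutive integers containing $0$, and let $l_0\in\mathcal I$. There are real weights $c_i$ with $\sum|c_i|\le 70^n$ such that $\sum_ic_it_i^{\,l}=\delta_{l\,l_0}$ for all $l\in\mathcal I$.
\end{lem}

\begin{proof}
Put $e=-\min\mathcal I$. Let $c_i$ be $t_i^e$ times the coefficient of $t^{l_0+e}$ in the Lagrange polynomial $\prod_{j\ne i}(t-t_j)/(t_i-t_j)$. Then $|c_i|\le(12n)^{n-1}/((i-1)!(n-i)!)$, and the sum of these bounds is $24^{n-1}n^n/n!\le70^n$.
\end{proof}

\subsection{Rescaling}
Choose coordinates centered at $p$ and a frame such that $\varphi=|z|^2+O(|z|^3)$. Let $U=B_{r_0}$ with $r_0\le1$. For $B(x,\rho)\subset U$ put
\[ \varphi_{x,\rho}(z)=\rho^{-2}\big(\varphi(x+\rho z)-\varphi(x)-\rho\,d\varphi_x(z)\big)=|z|^2+\psi_{x,\rho}(z). \]
Then
\begin{equation}\label{scale}
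\psi_{x,s\rho}(z)=s^{-2}\psi_{x,\rho}(sz).
\end{equation}
Given $\eps>0$ and $N\ge8$, we may take $r_0$ so small that, whenever $x+\rho z\in U$,
\begin{equation}\label{F}\tag{F}
|\psi_{x,\rho}(z)|\le\eps|z|^2,\qquad|\nabla^j\psi_{x,\rho}(z)|\le\eps\quad(2\le j\le N).
\end{equation}
We also take $r_0$ so small that H\"ormander's estimate \cite{Dem}
\begin{equation}\label{horm}
\|(1-\Pi_k)v\|^2\le Ck^{-1}\|\dbar v\|^2,\qquad v\in C^\infty(M,L^k),
\end{equation}
holds with an absolute constant for $k\ge r_0^{-2}$.

The rescaled power is $\kappa=k\rho^2$. We call $\kappa$ \emph{admissible} if $\kappa\ge1$ and $\kappa\in\rho^2\mathbb N$. Since $\rho\le1$, for $\kappa_0\ge2n$ there are admissible $\kappa_1,\dots,\kappa_n$ such that the numbers $\kappa_i/\kappa_0$ satisfy the hypothesis of Lemma \ref{LAG}. We refer to them as \emph{$n$ nodes in $[\kappa_0,2\kappa_0]$}.

After a holomorphic change of frame, the weight of $h^k$ is $\kappa\varphi_{x,\rho}$. In this frame $k^{-m}\Pi_k$ is represented by a holomorphic function $K_\kappa(z,w)$, nonnegative at real points, with
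\[ |K_\kappa(z,\bar w)|\,e^{-\kappa(\varphi_{x,\rho}(z)+\varphi_{x,\rho}(w))/2}=k^{-m}|\Pi_k(x+\rho z,x+\rho w)|. \]

Let $W:[0,\infty)\to(0,\infty]$ be nonincreasing. The Gaussian hypothesis with range $W$ is
\begin{equation}\label{G}\tag{G}
|\Pi_k(y,y')|\le2k^me^{-(1-\eps)k|y-y'|^2/2}\quad\text{if }\ k|y-y'|^2\le W(|y-y'|),
\end{equation}
for all $y,y'\in U$ and $k\ge r_0^{-2}$.

\begin{defn}
$E(x,\rho)$ is the minimum of $\sup_{B_1}|\psi_{x,\rho}-\Psi|$ over all holomorphic functions $\Psi$ on $\BB_1$ with $|\Psi|\le1$.
\end{defn}

The minimum exists by Montel's theorem, so $E(x,\rho)=0$ implies that $\varphi$ is analytic on $B(x,\rho)$. Averaging with $\overline{\Psi(\bar w,\bar z)}$, we may take the minimizer real at real points. Since $0$ is a competitor, \eqref{F} gives $E\le\eps$. Lemma \ref{TWO} then gives $|\Psi|\le\sqrt{2\eps}$ on $\BB_{1/4}$. For such a minimizer we set
\[ \Phi=z\cdot w+\Psi,\qquad g=\varphi_{x,\rho}-\Phi,\qquad\tilde g=\log\big(dV_{\varphi_{x,\rho}}/dV_\Phi\big). \]
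The $C^N$ norm of $g$ on $B_{1/2}$ is bounded in terms of $m$ and $N$. By the interpolation inequality for derivatives, $E(x,\rho)\le e^{-\mu}$ implies
\begin{equation}\label{interp}
|g|+|\tilde g|\le C_j\,e^{-(1-2/j)\mu}\quad\text{on }B_{1/5},\qquad 4\le j\le N.
\end{equation}

Through \S\ref{EPSSECT}, the constants $C,c>0$ and those implicit in $O(\cdot)$ depend only on $m$, and $\eps$ is small in terms of $m$.

\section{The Bergman density of a nearly analytic potential}\label{PARAM}

In this section we assume \eqref{F} but not \eqref{G}.

\subsection{Laplace's method}
For $X=(z,w)$ and $Y=(z',w')$ in $B_{1/5}\times B_{1/5}$ let
\[ D(X,Y)=\Phi(z,w)+\Phi(z',w')-\Phi(z,w')-\Phi(z',w)=(z'-z)^T\mathsf A(X,Y)(w'-w). \]
Here $\mathsf A=I+O(\sqrt\eps)$ is the average of the mixed Hessian $\Phi_{zw}$ over $[z,z']\times[w,w']$. At real points $D$ is the diastasis of $\Phi$, and
\begin{equation}\label{dia}
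D(y,y')=D(y',y)=(1+O(\sqrt\eps))\,|y-y'|^2.
\end{equation}
For $X\in B_{1/10}\times B_{1/10}$ introduce the coordinates $u=\mathsf A^T(z'-z)$, $v=w'-w$, in which $D=u\cdot v$. This change of variables is $C^1$ close to a translation. It has a holomorphic inverse $Y(X;u,v)$ for $|u|,|v|<1/20$. Put $\mathcal J(X;u,v)=\det\Phi_{zw}(Y)\det(\partial z'/\partial u)$, so that $|\mathcal J|\le2$ and $\mathcal J(X;0,0)=1$. Define differential operators
\[ I_jF(X)=\sum_{|\alpha|=j}\frac1{\alpha!}\,\partial_u^\alpha\partial_v^\alpha\big[F(Y)\mathcal J\big]_{u=v=0},\qquad I_0F=F. \]

\begin{lem}\label{LAP}
Let $y\in B_{1/20}$, $r\le1/20$, $\kappa>0$ and $J\ge1$. Let $F_j$ be holomorphic on $B(y,r)\times B(\bar y,r)$, with $|F_j|\le j!\,r^{-2j}$. Then
\[ \kappa^m\!\int_{B(y,0.9r)}\sum_{j<J}\frac{F_j}{\kappa^{j}}\,e^{-\kappa D(y,\cdot)}dV_\Phi=\sum_{i+j<J}\frac{I_iF_j(y)}{\kappa^{i+j}}+O\Big(J!\,\big(\tfrac34\kappa r^2\big)^{-J}\Big). \]
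\end{lem}

\begin{proof}
Since $\sum_jj!(J-j)!\le3J!$, it suffices to treat a single function $F=F_0$. The function $G=F(Y)\mathcal J$ is holomorphic and bounded by $2$ for $|u|,|v|<0.99r$. Up to normalization, we are integrating the closed form $\kappa^mGe^{-\kappa u\cdot v}du\wedge dv$ over the graph $u=\mathsf A^T\bar v$, $|v|<0.9r$.

Deform this graph linearly to $u=\bar v$. On the lateral boundary $\mathrm{Re}\,u\cdot v\ge0.8r^2$. By Stokes' theorem the integral changes by at most
\[ C(\kappa r^2)^me^{-0.8\kappa r^2}\le C(J+m)!\,(0.8\kappa r^2)^{-J}. \]
The new integral is $\frac{\kappa^m}{(m-1)!}\int_0^{0.81r^2}\mathcal M(\sigma)e^{-\kappa\sigma}\sigma^{m-1}d\sigma$, where $\mathcal M(\tau^2)$ is the mean of $G(\tau\bar e,\tau e)$ over unit vectors $e$. The Taylor coefficients of $\mathcal M$ satisfy $|\mathcal M_j|\le2(0.99r)^{-2j}$. Therefore, for all $\sigma\ge0$,
\[ \Big|\mathcal M(\sigma)\mathbf 1_{\{\sigma<0.81r^2\}}-\sum_{j<J}\mathcal M_j\sigma^j\Big|\le C\Big(\frac{\sigma}{0.81r^2}\Big)^J. \]
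Integrate over $(0,\infty)$. The term $\mathcal M_j\sigma^j$ gives the Gaussian moment $\kappa^{-j}I_jF(y)$. The remainder is as stated, because $(J+m)!\,0.8^{-J}\le CJ!\,0.75^{-J}$.
\end{proof}

\subsection{A uniform parametrix}

\begin{lem}\label{COEF}
There are holomorphic functions $b_j$ on $B_{1/20}\times B_{1/20}$, with $b_0=1$ and $|b_j|\le C_1^jj!$ where $C_1=C_1(m)$, such that for $y\in B_{1/20}$ and every $f$ holomorphic near $y$,
\begin{equation}\label{formal}
\sum_{i+j=l}I_i\big[f(z')\,b_j(y,w')\big](y)=\delta_{l0}\,f(y)\qquad(l\ge0).
\end{equation}
\end{lem}

\begin{proof}
By \cite[\S2]{BBS}, near each real point there are holomorphic functions $b_j$, with $b_0=1$, and a cutoff $\chi$ such that, for each $J$ and all holomorphic $f$,
\[ f(y)=\kappa^m\!\int\chi(\zeta)f(\zeta)\,e^{\kappa(\Phi(y,\bar\zeta)-\Phi(\zeta))}\sum_{j<J}\frac{b_j(y,\bar\zeta)}{\kappa^j}\,dV_\Phi(\zeta)+\mathcal E, \]
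where $|\mathcal E|\le C(\Phi,J)\kappa^{m-J}e^{\kappa\Phi(y)/2}\|f\|_{L^2(e^{-\kappa\Phi})}$. Apply this to a polynomial times $e^{\kappa(\Phi(\cdot,\bar y)-\Phi(y))}$, and expand by Lemma \ref{LAP}. This gives \eqref{formal} for polynomials, hence for all $f$.

Taking $f=1$, we get $b_l=-\sum_{i=1}^lL_ib_{l-i}$ at real points, and hence near them, where
\[ L_ib(z,w)=\sum_{|\alpha|=i}\frac1{\alpha!}\,\partial_v^\alpha\big[b(z,w+v)\,\partial_u^\alpha\mathcal J(X;0,v)\big]_{v=0}. \]
This recursion extends the $b_l$ to $B_{1/10}\times B_{1/10}$. The operator $L_i$ has order $i$. By Cauchy's estimates, its norm between spaces of bounded holomorphic functions is at most $(Ci/\lambda)^i$ when the radius in $w$ is decreased by $\lambda\le1/20$. Now $b_l$ is a sum of at most $2^l$ terms $\pm L_{i_1}\cdots L_{i_q}1$ with $\sum i_\nu=l$. Taking $\lambda=i_\nu/(20l)$ at the $\nu$-th step bounds each term by $(20Cl)^l$.
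\end{proof}

Put $r_*=1/100$, and fix $r_1\le r_*$ with $C_1r_1^2\le1/2$. For $\kappa\ge1$ let
\[ J(\kappa)=\lceil\tfrac34\kappa r_1^2\rceil,\qquad b^\kappa=\sum_{j<J(\kappa)}b_j\kappa^{-j}. \]
The majorants $C_1^jj!\kappa^{-j}$ decrease by a factor at least $2$ in this range. Thus
\begin{equation}\label{trunc}
|b^\kappa|\le2,\qquad\Big|b^\kappa-\sum_{j<n}b_j\kappa^{-j}\Big|\le2(C_1n/\kappa)^n\quad(1\le n\le J(\kappa)).
\end{equation}
Apply Lemma \ref{LAP} with $r=r_1$ and $J=J(\kappa)$. By \eqref{formal} and Stirling's formula, for $y\in B_{r_*}$ and $f$ holomorphic on $B(y,r_1)$,
\begin{equation}\label{repr}
\Big|f(y)-\kappa^m\!\int_{B(y,0.9r_1)}f(\zeta)\,b^\kappa(y,\bar\zeta)\,e^{-\kappa D(y,\zeta)}dV_\Phi\Big|\le Ce^{-0.7\kappa r_1^2}\sup_{B(y,r_1)}|f|.
\end{equation}

\subsection{The first variation of the density}
Define the Berezin transform of the analytic potential by
\[ \mathcal B_\kappa f(y)=\kappa^m\int_{B(y,0.9r_1)}f(\zeta)\,|b^\kappa(y,\bar\zeta)|^2e^{-\kappa D(y,\zeta)}\,dV_\Phi(\zeta). \]
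It is bounded in the supremum norm, uniformly in $\kappa$.

\begin{prop}\label{DENS}
Let $\kappa$ be admissible, let $q=\kappa g-\tilde g$, and suppose $\|q\|_\infty:=\sup_{B_{1/5}}|q|\le1$. Then on $B_{r_*}$,
\[ e^{-\kappa\Phi}K_\kappa=b^\kappa+\mathcal B_\kappa q+O\big(\|q\|_\infty^2+e^{-c\kappa}\big). \]
\end{prop}

\begin{proof}
Fix $y\in B_{r_*}$. Since $\Phi-D(y,\cdot)$ is pluriharmonic, we may change frame so that the weight becomes $\kappa D(y,\cdot)+\kappa g$. Normalize the global norm by $\|s\|^2=k^m\int_M|s|_{h^k}^2dV$. If $f$ represents $s$ in the new frame, the local integrand of this norm is $\kappa^m|f|^2e^{-\kappa D-q}dV_\Phi$. Moreover $e^{-\kappa\Phi(y)}K_\kappa(y)$ is the squared norm of the functional $s\mapsto f(y)$ on $H^0(M,L^k)$.

Let $e_y$ be the $L^2$ section equal to $\overline{b^\kappa(y,\bar\zeta)}$ for $\zeta\in B(y,0.9r_1)$, and zero elsewhere. Then $\|e_y\|\le C$. For holomorphic $s$, the mean value inequality on $B(y,1.05r_1)$ and \eqref{dia} give $\sup_{B(y,r_1)}|f|\le Ce^{0.6\kappa r_1^2}\|s\|$. So \eqref{repr} becomes
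\begin{equation}\label{riesz}
f(y)=\langle s,e^qe_y\rangle+O(e^{-c\kappa})\|s\|.
\end{equation}
The section $e_y$ is holomorphic on its ball and has Gaussian decay. Cutting it off smoothly and using \eqref{horm}, we get
\begin{equation}\label{almost}
\|(1-\Pi_k)e_y\|=O(e^{-c\kappa}).
\end{equation}
Hence $\|(1-\Pi_k)(e^qe_y)\|=O(\|q\|_\infty+e^{-c\kappa})$. By \eqref{riesz} and Pythagoras' theorem,
\[ e^{-\kappa\Phi(y)}K_\kappa(y)=\|e^qe_y\|^2+O(\|q\|_\infty^2+e^{-c\kappa}). \]
Finally $\|e^qe_y\|^2=\mathcal B_\kappa(e^q)(y)$, and $\mathcal B_\kappa1=b^\kappa+O(e^{-c\kappa})$ by \eqref{repr}.
\end{proof}

\section{Improving the accuracy: extrapolation in $1/k$}

\begin{prop}\label{ACC}
There are positive constants $\theta,s_0<1$ and $N,\mu_1,A_1,\eps_1$, depending only on $m$, with the following property. Assume \eqref{F} and \eqref{G} with $\eps\le\eps_1$. If $B(x,\rho)\subset U$ and $\mu$ is a real number with $\mu_1\le\mu\le W(\rho)/A_1$, then
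\[ E(x,\rho)\le e^{-\mu}\quad\Longrightarrow\quad E(x,s_0\rho)\le e^{-(1+\theta)\mu}. \]
\end{prop}

\begin{proof}
The parameters are chosen in this order: a large $Q$, a small $\theta\le1/20$, an integer $N\ge4/\theta$, a small $s_0$, and then $A_1,\mu_1,\eps_1$. The constants $C,c$ do not depend on them. Put
\[ n=\lceil\theta\mu\rceil,\qquad\delta=e^{n-\mu}. \]
By \eqref{interp} with $j=N$, we have $|g|+|\tilde g|\le\delta$ once $\mu_1$ is large.

\smallskip
\noindent\emph{Step 1: a smoothing operator.}
Take $t_i=1+i/n$ for $1\le i\le n$. Lemma \ref{LAG} gives weights with $\sum c_it_i^{-l}=\delta_{l0}$ for $0\le l<n$. Set
\[ H_s(y)=\sum_ic_i\Big(\frac{t_in}{\pi s^2}\Big)^me^{-t_in|y|^2/s^2},\qquad g_s=H_s*(g\mathbf 1_{B_{r_*}}). \]
Both are entire functions of the $2m$ real variables. Computing Gaussian moments shows that $H_s*P=P$ for polynomials $P$ of degree less than $2n$, and that
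\begin{equation}\label{H1}
\int|H_s(y)|\,|y|^j\,dy\le C^ns^j\qquad(0\le j\le2n).
\end{equation}
For real $y$ and complex $Z$ with $|Z|\le s$, we also have
\begin{equation}\label{H2}
|H_s(y+Z)|\le w_s(y):=C^ns^{-2m}e^{-n|y|^2/(2s^2)},\qquad\int w_s\le C^n.
\end{equation}
Fix $y\in B_{r_*/4}$ and $e^{-\mu/7}\le s\le s_0$. We will show that $g_s(y)$ and $g_{s/2}(y)$ are both close to one number $F(y)$.

\smallskip
\noindent\emph{Step 2: use of the Gaussian bound.}
Let $\kappa_0=Qn/s^2$. Choose $n+1$ nodes $\kappa_i$ in $[\kappa_0,2\kappa_0]$, and weights $c_i'$ with $\sum c_i'\kappa_i^{-l}=\delta_{l0}$ for $0\le l\le n$. On $\BB_{r_*}$ define the holomorphic functions
\[ F_\kappa=\kappa^{-1}\big(e^{-\kappa\Phi}K_\kappa-b^\kappa\big),\qquad F=\sum_ic_i'F_{\kappa_i}. \]
Each node $\kappa$ satisfies $\theta\mu/s_0^2\le\kappa\le e^{\mu/3}$. Therefore $\kappa\delta\le1$, and both $\kappa\delta^2$ and $e^{-c\kappa}$ are at most $e^{-3\mu/2}$. Proposition \ref{DENS} gives
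\begin{equation}\label{Freal}
F_\kappa=\mathcal B_\kappa(g-\tilde g/\kappa)+O(e^{-3\mu/2})=O(\delta)\qquad\text{on }B_{r_*}.
\end{equation}

Let $R=8Qs/\theta$, which is less than $r_*/2$ for small $s_0$. On $\BB(y,R)$ we have $\kappa|z-\bar w|^2\le512Q^3n/\theta^2\le A_1\mu$, for a suitable $A_1$. So \eqref{G} applies there. With \eqref{dia} and $\kappa|g|\le1$ it yields
\[ |e^{-\kappa\Phi}K_\kappa|\le C\exp\tfrac\kappa2\big(D(z,\bar w)-(1-\eps)|z-\bar w|^2\big)\le Ce^{C\sqrt\eps A_1\mu}\le Ce^\mu. \]
Lemma \ref{TWO} with $\sigma=\theta/4$ now gives $|F_\kappa|\le C\delta e^{n}$ on $\BB(y,2Qs)$. Thus $|F|\le C^n\delta$ on that ball.

Let $P$ be the Taylor polynomial of $F$ at $y$, of degree $2n-1$. By Cauchy's estimates,
\[ |F\mathbf 1_{B(y,Qs)}-P|(y')\le C^n\delta\,\big(|y'-y|/Qs\big)^{2n}\qquad\text{for all real }y'. \]
So \eqref{H1} implies, for $s'\in\{s,s/2\}$,
\begin{equation}\label{first}
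\Big|F(y)-\int_{B(y,Qs)}H_{s'}(y-y')F(y')\,dy'\Big|\le(C/Q)^n\delta.
\end{equation}

\smallskip
\noindent\emph{Step 3: removing the Berezin transform.}
Insert \eqref{Freal} into the integral in \eqref{first}. The remainder contributes at most $C^ne^{-3\mu/2}$. For each node $\kappa$, the main term is a double integral in $(y',\zeta)$. We modify it in three ways, each at a cost of at most $(C/Q)^n\delta$.

First, we restrict to $|y'-\zeta|<0.9r$, where $r=s/2$. The discarded part of the kernel of $\mathcal B_\kappa$ has mass $O(e^{-c\kappa s^2})=O(e^{-cQn})$. Second, we enlarge the domain by replacing the condition $y'\in B(y,Qs)$ with $\zeta\in B_{r_*}$. This is controlled by \eqref{H1} with $j=2n$. Third, by \eqref{trunc}, we replace $|b^\kappa(y',\bar\zeta)|^2$ with $\sum_{j<n}a_j\kappa^{-j}$, where
\[ a_j(y',\zeta)=\sum_{i+l=j}b_i(y',\bar\zeta)\,\overline{b_l(y',\bar\zeta)}. \]
The result is $\int_{B_{r_*}}(g-\tilde g/\kappa)\,T_\kappa\,dV_\Phi$, with
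\[ T_\kappa(\zeta)=\kappa^m\int_{B(\zeta,0.9r)}H_{s'}(y-y')\sum_{j<n}a_j(y',\zeta)\kappa^{-j}\,e^{-\kappa D(\zeta,y')}\,dy'. \]

We have $a_0=1$, and the holomorphic extension of $a_j$ in $y'$ is bounded by $3C_1^jj!$. By \eqref{H2}, Lemma \ref{LAP} applies at the center $\zeta$ with $J=n$. Since $\kappa r^2\ge Qn/4$, it gives
\[ T_\kappa(\zeta)=\sum_{l<n}\tau_l(\zeta)\kappa^{-l}+O\big((C/Q)^nw_{s'}(y-\zeta)\big),\qquad\tau_0\,dV_\Phi=H_{s'}(y-\zeta)\,d\zeta, \]
where the $\tau_l$ do not depend on $\kappa$. Up to the errors listed, the main term is therefore a polynomial in $1/\kappa$ of degree at most $n$, with constant term $g_{s'}(y)$. The weights $c_i'$ extract that constant term. Together with \eqref{first}, this proves
\begin{equation}\label{dyadic}
|g_s(y)-g_{s/2}(y)|\le(C/Q)^n\delta+C^ne^{-3\mu/2}\le2e^{-\mu-3n},
\end{equation}
provided $Q$ is large and $\theta$ is small.

\smallskip
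\noindent\emph{Step 4: summing over scales.}
Suppose $s<e^{-\mu/7}$. Compare $g\mathbf 1_{B_{r_*}}$ with its Taylor polynomial of degree $7$ at $y$. By \eqref{H1}, for small $\theta$,
\[ |g_s(y)-g(y)|\le C^ns^8\le e^{-\mu-3n}. \]
At most $\mu$ halvings lead from $s_0$ to such an $s$. Summing \eqref{dyadic}, we find $|g-g_{s_0}|\le e^{-\mu-2n}$ on $B_{r_*/4}$.

By \eqref{H2}, $|g_{s_0}|\le C^ne^{-\mu}\le e^{-\mu/2}$ on $\BB_{s_0}$. So $|\Psi+g_{s_0}|\le\sqrt{2\eps}+e^{-\mu/2}\le s_0^2$ on this ball. Rescaling $\Psi+g_{s_0}$ according to \eqref{scale}, we conclude that
\[ E(x,s_0\rho)\le s_0^{-2}e^{-\mu-2n}\le e^{-(1+\theta)\mu}.\qedhere \]
\end{proof}

\section{Enlarging the radius: a Laurent coefficient in $k$}

Iterating Proposition \ref{ACC} shrinks the radius to zero. The next result compensates for this. Its essential feature is that the loss of accuracy does not depend on the gain $\Lambda$ in the radius.

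\begin{prop}\label{RAD}
There are positive constants $\mu_2,A_2,\eps_2$, depending only on $m$, with the following property. Let $\Lambda\ge1$, and assume \eqref{F} and \eqref{G} with $\eps\le\eps_2\Lambda^{-2}$. Let $B(x,12\Lambda\rho)\subset U$, and let $\mu$ be a real number with $\mu_2\le\mu\le W(16\Lambda\rho)/(A_2\Lambda^2)$. Then
\[ \sup_{x'\in B(x,8\Lambda\rho)}E(x',\rho)\le e^{-\mu}\quad\Longrightarrow\quad E(x,\Lambda\rho)\le e^{-\mu/10}. \]
\end{prop}

\begin{proof}
Let $Q$ be a large constant, of which $C$ is independent. Put $\eps_2=Q^{-4}/64$ and $n_*=\lfloor\mu/(4\log Q)\rfloor$. We take $\mu_2$ large in terms of $Q$; in particular $n_*\ge4$.

Rescale at $(x,\rho)$ and write $\psi=\psi_{x,\rho}$. By \eqref{F}, $|\psi|\le Q^{-4}$ on $B_{8\Lambda}$. Define
\[ S_\kappa(z,w)=e^{-\kappa z\cdot w}K_\kappa(z,w). \]
For admissible $\kappa\le2Qn_*$ and a suitable $A_2$, hypothesis \eqref{G} applies on all of $\BB_{8\Lambda}$. With \eqref{F} it gives
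\begin{equation}\label{Sbound}
|S_\kappa|\le2e^{3\eps(8\Lambda)^2\kappa}\le2e^{3\kappa Q^{-4}}\qquad\text{on }\BB_{8\Lambda}.
\end{equation}

For $4\le n\le n_*$ choose $2n+1$ nodes $\kappa_i$ in $[Qn,2Qn]$. Lemma \ref{LAG} gives weights with $\sum|c_i|\le C^n$ and $\sum c_i\kappa_i^{\,l}=\delta_{l1}$ for $|l|\le n$. Set
\[ R_n(t,X)=\sum_ic_i\,e^{-\kappa_it}S_{\kappa_i}(X),\qquad t\in\C,\quad|t|\le Q^{-2},\quad X\in\BB_{8\Lambda}. \]
This function is holomorphic, and $|R_n|\le C^n$ by \eqref{Sbound}.

We now evaluate $R_n$ at a real point $y$. There $S_\kappa(y)=e^{\kappa\psi(y)}k^{-m}\Pi_k(x')$, where $x'=x+\rho y$. Apply Proposition \ref{DENS} at the origin of the rescaling $(x',\rho)$, together with \eqref{trunc} and the case $j=4$ of \eqref{interp}. For $Qn\le\kappa\le2Qn$ we obtain
\[ k^{-m}\Pi_k(x')=\sum_{j\le n}b_j\kappa^{-j}+O\big((C/Q)^n+e^{-cQn}+Qne^{-\mu/2}\big). \]
Here the $b_j$ are numbers which depend on $y$ but not on $n$ or $\kappa$, with $b_0=1$ and $|b_j|\le C_1^jj!$. Since $n\le n_*$, the whole remainder is $O((C/Q)^n)$.

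Put $\nu=\psi(y)-t$. Then $|\nu|\le2Q^{-2}$ and $|\kappa\nu|\le4n/Q$. So $e^{\kappa\nu}$ differs from its Taylor polynomial of degree $n$ by $O((C/Q)^n)$, and
\[ e^{-\kappa t}S_\kappa(y)=\Big(\sum_{l\le n}\frac{(\kappa\nu)^l}{l!}\Big)\Big(\sum_{j\le n}b_j\kappa^{-j}\Big)+O\big((C/Q)^n\big). \]
The weights $c_i$ extract the coefficient of $\kappa^1$ from this Laurent polynomial. Hence
\begin{equation}\label{Rreal}
R_n(t,y)=\sum_{j<n}b_j\frac{\nu^{j+1}}{(j+1)!}+O\big((C/Q)^n\big).
\end{equation}

The $j$-th term of the sum is at most $C_1^j|\nu|^{j+1}$. At real points we therefore have $|R_4+t|\le CQ^{-4}$ and $|R_{n+1}-R_n|\le(C/Q)^n$. Lemma \ref{TWO} with $\sigma=1/8$ gives, on $\BB_\Lambda$,
\[ |R_4+t|\le CQ^{-3},\qquad|R_{n+1}-R_n|\le C^nQ^{-3n/4}\quad(4\le n<n_*). \]
Summing, we get $|R_{n_*}(t,X)+t|\le CQ^{-3}<Q^{-2}$ on $\BB_\Lambda$, if $Q$ is large.

By Rouch\'e's theorem, $R_{n_*}(\cdot,X)$ has exactly one zero $t=\widetilde\Psi(X)$ in the disc $|t|<Q^{-2}$. The zero is simple, so $\widetilde\Psi$ is holomorphic on $\BB_\Lambda$. At a real point, put $t=\widetilde\Psi(y)$ in \eqref{Rreal}. The sum there has modulus at least $|\nu|/2$. Consequently
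\[ |\psi(y)-\widetilde\Psi(y)|\le(C/Q)^{n_*}\le Q^{-n_*/2}\le e^{-\mu/10}. \]
By \eqref{scale}, the function $\Lambda^{-2}\widetilde\Psi(\Lambda X)$ is a competitor for $E(x,\Lambda\rho)$, and the proposition follows.
\end{proof}

\section{Regularity of the metric: Proofs of Theorems \ref{MAIN} and \ref{GEV}}

\subsection{The iteration}\label{EPSSECT}

\begin{theo}\label{EPS}
There are positive constants $\eps,N,c$, depending only on $m$, such that \eqref{F} and \eqref{G} imply
\[ E(x,\rho)\le e^{-c\,W(16\rho)}\qquad\text{whenever }B(x,16\rho)\subset U. \]
\end{theo}

\begin{proof}
Take $N$ from Proposition \ref{ACC}, and choose $j$ with $(1+\theta)^j\ge20$. Put
\[ \Lambda=2s_0^{-j},\qquad\mu_0=\max(\mu_1,\mu_2),\qquad\eps=\min(\eps_1,\ \eps_2\Lambda^{-2},\ e^{-2\mu_0}). \]
We prove by induction on $i\ge1$ that $E(x,\rho)\le e^{-\mu}$ whenever $B(x,16\rho)\subset U$ and $\mu\le\min(2^i\mu_0,\,cW(16\rho))$. For $\mu\le2\mu_0$ this follows from $E\le\eps$.

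Let $2\mu_0<\mu\le\min(2^{i+1}\mu_0,\,cW(16\rho))$, and let $x'\in B(x,8\rho)$. Then $B(x',8\rho)\subset U$. As $W$ is nonincreasing, the induction hypothesis gives $E(x',\rho/2)\le e^{-\mu/2}$. Applying Proposition \ref{ACC} $j$ times, we get $E(x',\rho/\Lambda)\le e^{-10\mu}$. Proposition \ref{RAD}, at radius $\rho/\Lambda$, then gives $E(x,\rho)\le e^{-\mu}$. The conditions on $W$ in these $j+1$ applications hold if $c$ is small in terms of $m$.
\end{proof}

We set $\gamma_m=1-\eps$, with $\eps$ as in Theorem \ref{EPS}. From now on constants may depend on the metric. In both theorems (ii)$\Rightarrow$(iii) is trivial.

\subsection{Proof of (iii)$\Rightarrow$(i)}
Choose $\gamma'$ with $\gamma_m<\gamma'<\min(\gamma,1)$. For large $k$, the bound in (iii) improves to $2k^me^{-\gamma'kd^2/2}$. Indeed, if $kd^2\ge A\log k$ with $A$ large, then $e^{-(\gamma-\gamma')kd^2/2}$ absorbs the prefactor; otherwise \eqref{smooth} applies.

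Shrink $U$ so that \eqref{F} holds and $\gamma'd(y,y')^2\ge(1-\eps)|y-y'|^2$. For small $r_0$ we obtain \eqref{G}. Its range is $W\equiv\infty$ in Theorem \ref{MAIN}, and $W(r)=c\,r^{-1/(a-1)}$ in Theorem \ref{GEV}.

In the first case Theorem \ref{EPS} gives $E(0,r_0/16)=0$. So $h$ is analytic near $p$.

In the second case let $x\in B_{r_0/2}$ and $\rho_i=2^{-i}r_0/32$. Undoing the rescaling, we obtain uniformly bounded holomorphic functions $\Phi_i$ on $\BB(x,\rho_i)$ with
\[ |\Phi_i-\varphi|\le\exp(-c\rho_i^{-1/(a-1)})\qquad\text{on }B(x,\rho_i). \]
Let $|\alpha|=l$. Lemma \ref{TWO} and Cauchy's estimates, applied to $\Phi_i$ minus the Taylor polynomial of $\varphi$ of degree $2l+1$, show that $\partial^\alpha\Phi_i(x)\to\partial^\alpha\varphi(x)$. Applied to $\Phi_{i+1}-\Phi_i$, they give
\[ |\partial^\alpha\varphi(x)|\le C^{l+1}l!\Big(1+\sum_i\rho_i^{-l}\exp\big(-\tfrac c2\rho_i^{-1/(a-1)}\big)\Big)\le C_2^{\,l+1}\,l!^{\,a}, \]
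with $C_2$ independent of $x$ and $l$. Thus $h$ is of class $G^a$ near $p$. \qed

\subsection{Proof of (i)$\Rightarrow$(ii)}
Now take $\eps$ small in terms of $1-\gamma$, and arrange \eqref{F}. If $\varphi$ is analytic, then $E(x,\rho)=0$ for all small $x$ and $\rho$.

If $\varphi\in G^a$, the Taylor term of $\psi_{x,\rho}$ of degree $j\ge3$ is bounded on $\BB_1$ by $C^jj!^{\,a-1}\rho^{j-2}$. The same bound holds on $B_1$ for the Taylor remainder of order $j$. These bounds decrease by a factor $e$ at each step for $j\le c\rho^{-1/(a-1)}$. Truncating there gives $E(x,\rho)\le\exp(-c\rho^{-1/(a-1)})$ for small $\rho$.

Suppose that $\kappa=k\rho^2$ is large and that $E(x,\rho)\le e^{-\kappa}$. By \eqref{interp} and Proposition \ref{DENS}, the function $e^{-\kappa\Phi}K_\kappa-b^\kappa$ is $O(e^{-c\kappa})$ on $B_{r_*}$. It is $O(e^\kappa)$ on $\BB_{r_*}$, since $|\Pi_k|\le Ck^m$. By Lemma \ref{TWO} it is bounded on a fixed ball $\BB_{c_0}$. With \eqref{dia}, this gives
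\[ |\Pi_k(x,y)|\le Ck^me^{-(1-C\sqrt\eps)k|x-y|^2/2}\qquad\text{for }|x-y|\le c_0\rho, \]
where the constant in the exponent depends only on $m$.

Given distinct $x,y$ near $p$, take $\rho=|x-y|/c_0$. The condition $E(x,\rho)\le e^{-\kappa}$ always holds in the analytic case. In the Gevrey case it holds in the range stated in Theorem \ref{GEV}. If $\kappa$ is bounded, (ii) follows from $|\Pi_k|\le Ck^m$. \qed

\section{Partial Bergman kernels: Proof of Theorem \ref{PBK}}

Since $\Pi_k^{y,0}(z)=|\Pi_k(z,y)|^2/\Pi_k(y)$, the case $t=0$ of \eqref{pbk} is the Gaussian bound with $\gamma=1-\delta$. The converse statement therefore follows from Theorem \ref{MAIN}.

Assume now that $h$ is analytic near $p$. We write $o(1)$ for quantities that can be made arbitrarily small by shrinking the neighborhood, at the cost of enlarging $C$. Rescale at $y$ with $\rho=|z-y|$, so that $z$ becomes a unit vector. Put $\tau=t/\rho^2$. Since $\beta$ is continuous and homogeneous of degree one, it suffices to show
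\[ \Pi_k^{y,t}(z)\le Ck^me^{-\kappa(\beta(1,\tau)-o(1))} \]
for $\tau\le1$ and $\kappa\ge m$. The remaining cases follow from $\Pi_k^{y,t}\le Ck^m$.

Normalize norms as in the proof of Proposition \ref{DENS}, and let $s$ be the unit multiple of the reproducing kernel at $z$. Then $\Pi_k^{y,t}(z)/\Pi_k(z)$ is the least value of $\|s'\|^2$ among holomorphic sections $s'$ having the same $\lfloor\tau\kappa\rfloor$-jet at $y$ as $s$.

Let $f$ represent $s$ in the rescaled frame. By Theorem \ref{MAIN}(ii), $|f(\zeta)|\le C\exp\kappa(|\zeta|-\frac12+o(1))$ for $|\zeta|\le1$. Let $f_j$ be the homogeneous Taylor term of degree $j\le\kappa$. Cauchy's estimate on the sphere of radius $j/\kappa$ gives
\[ |f_j(\zeta)|^2e^{-\kappa|\zeta|^2}\le C\Big(\frac{e\kappa|\zeta|}{j}\Big)^{2j}e^{-\kappa(|\zeta|^2+1-o(1))}\le Ce^{-\kappa(\beta(1,j/\kappa)-o(1))}, \]
where the power is read as $1$ if $j=0$. The function $\beta(1,\cdot)$ decreases on $[0,1]$. So the polynomial $T=\sum_{j\le\tau\kappa}f_j$ satisfies $|T|^2e^{-\kappa\varphi_{y,\rho}}\le Ce^{-\kappa(\beta(1,\tau)-o(1))}$ on $B_4$.

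Let $\chi\in C_c^\infty(B_4)$ equal $1$ on $B_3$. Put $\Theta=2\log(|\zeta|^2/4)+2-|\zeta|^2/2$ on $B_2$, and $\Theta=0$ elsewhere. Then $\Theta\le0$, $\Theta$ is $C^{1,1}$ away from $0$, and $i\partial\dbar\Theta\ge-\frac12i\partial\dbar|\zeta|^2$. The curvature of $h^ke^{-\kappa\Theta}$ is thus at least one third of that of $h^k$. The $L^2$ estimate for singular metrics \cite{Dem} gives a solution of $\dbar v=T\dbar\chi$ with
\[ \|v\|^2\le\|e^{-\kappa\Theta/2}v\|^2\le C\|T\mathbf 1_{B_4}\|^2. \]
Near $y$ the section $v$ is holomorphic. Finiteness of the middle term forces it to vanish there to order greater than $2\kappa-m\ge\tau\kappa$. Hence $s'=\chi T-v$ has the required jet and the required norm. \qed

\section{Example: a flat singularity}\label{EX}

We check that some lower bound on $\gamma$ is needed in Theorem \ref{MAIN}. Start with a real analytic metric on any ample bundle. Add to its potential a small multiple of $\chi(z)e^{-1/|z|^2}$, where $\chi$ is a cutoff equal to $1$ near $p=0$. The new metric is smooth and positively curved, and it is not analytic at $p$.

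On $\BB(x,|x|/10)$ the function $e^{-1/(z\cdot w)}$ is holomorphic and $O(|x|^\infty)$. Hence $E(x,\rho)=0$ for small $x\ne0$ and $\rho\le|x|/20$. Given distinct points $x,y$ near $p$, say with $|y|\le|x|$, take $\rho=|x-y|/40$. Then $q=0$ in Proposition \ref{DENS}. By \eqref{riesz} and \eqref{almost}, the section $k^{-m}\Pi_k(\cdot,x)$ has norm $O(e^{-c\kappa})$ outside $B(x,\rho)$ when $\kappa\ge1$. The mean value inequality on $B(y,k^{-1/2})$ gives
\[ |\Pi_k(x,y)|\le Ck^me^{-ck|x-y|^2}, \]
and for $\kappa<1$ this bound is trivial. So a Gaussian bound with a small constant is compatible with a singular point, whereas a constant larger than $\gamma_m$ is not.

\end{document}
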